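\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Torus equivariant spectral triples on $q$-deformed compact Lie groups: Sign, multiplicity and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected compact semisimple Lie group of rank $\ell\geq 2$, and let $\pi_w$ be the representation of $C(G_q)$ obtained by integrating the irreducibles attached to a Weyl group element $w$ over the maximal torus $T$. We prove that every Dirac operator on $\pi_w$ that commutes with the left and right actions of $T$ has trivial sign. This was known for diagonal operators in type $A$. We then show that a right $T$-equivariant spectral triple with nonzero $K$-homology class must contain at least $2\lfloor\ell/2\rfloor$ copies of $\pi_{w_0}$ and must have dimension at least $(\dim G+\ell)/2$. Finally, we construct triples that attain both bounds.
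\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

\section{Introduction}

Noncommutative geometry encodes a space in a spectral triple $(\cA,\cH,D)$. Here a $*$-algebra $\cA$ acts on a Hilbert space $\cH$, and the \emph{Dirac operator} $D$ is self-adjoint, has compact resolvent, and commutes with $\cA$ up to bounded operators. When $\cA$ has a distinguished representation, one wants to know whether it supports a Dirac operator with nonzero class in $K$-homology. Chakraborty and Pal \cite{CP1} studied this question for the representations $\pi_w$ of $C(SU_q(\ell+1))$ obtained by integrating Soibelman's irreducibles over the maximal torus. For $\ell>1$ they proved that a Dirac operator which is diagonal in the standard basis has trivial sign, that is, all but finitely many of its eigenvalues lie on the same side of $0$. Their theorem does not cover non-diagonal operators or other groups, and it does not say how far the representation must be enlarged before a nonzero class appears.

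We take up these questions for every simply connected compact semisimple $G$ of rank $\ell\geq2$. First we replace diagonality by invariance under the left and right actions of the maximal torus $T$, and show that the sign is still trivial (Theorem~\ref{sign}). This hypothesis is much weaker, since the joint weight spaces have unbounded dimension in general. Next we keep only the right action and allow any Hilbert space. A nonzero class is then a multiple of the fundamental class, and the representation must contain at least $2\lfloor\ell/2\rfloor$ copies of $\pi_{w_0}$, where $w_0$ is the longest element (Theorem~\ref{mult}). Any triple in such a class, equivariant or not, has dimension at least $(\dim G+\ell)/2$ (Theorem~\ref{dim}). Both bounds are attained, on exactly $2\lfloor\ell/2\rfloor$ copies of $\pi_{w_0}$ (Theorem~\ref{main}). For instance, the fundamental class of $SU_q(3)$ is carried by two copies of $\pi_{w_0}$ in dimension $5$. For $\ell\geq6$ the number of copies needed is smaller than the rank $2^{\lfloor\ell/2\rfloor}$ of the spinor bundle of $T$.

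The closest positive results are those of Chakraborty and Pal for $SU_q(2)$ \cite{CP2} and for the odd dimensional quantum spheres \cite{CP3}, where torus equivariance forces $D$ to be diagonal and one copy of the representation suffices. In \cite{CP4} they showed that Dirac operators on $L^2(SU_q(\ell+1))$, $\ell>1$, that are equivariant for the whole quantum group have trivial sign. They found operators with nontrivial sign on several copies of that space, but left their class undetermined. Neshveyev and Tuset constructed an isospectral Dirac operator on every $G_q$ \cite{NT1} and proved that it represents the fundamental class \cite{NT2}. It acts on a multiple of $L^2(G_q)$ and has dimension $\dim G$. Our proofs rely on the composition series of \cite{NT3} and on Yamashita's equivariant $KK$-equivalence \cite{Y}. Other borrowed ideas are credited where they are used.

Section~2 isolates the counting argument behind the theorem on signs, and Section~3 describes the representations. The three restrictions are proved in Sections~4--6. The construction occupies Sections~7 and~8. Throughout, $C$ and $c$ are positive constants that may change from line to line, and $\N$ contains $0$.

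\section{The counting argument}

The method of \cite{CP1} studies a graph whose vertices are the vectors of a diagonalising basis. In the absence of such a basis we use a graph whose vertices are weights, and we keep track of dimensions.

Let $X$ be an abelian group and let $\cH=\bigoplus_{x\in X}\cH_x$, with each $\cH_x$ finite dimensional. Let $E$ be a projection preserving every $\cH_x$, and put $m(x)=\dim E\cH_x$.

\begin{lem}\label{count}
Let $M\subseteq X$ be a subgroup isomorphic to $\Z^k$, with $k\geq2$. Suppose that for each $d\in M$ there is a Fredholm operator on $E\cH$ mapping $E\cH_x$ into $E\cH_{x-d}$ for all $x$. Then $m$ agrees outside a finite set with a function $\bar m$ that is constant on the cosets of $M$.
\end{lem}

\begin{proof}
The kernel and cokernel of such an operator are graded and finite dimensional. So for each $d\in M$ we have $m(x)=m(x-d)$ for all but finitely many $x$. Choose a basis $d_1,\dots,d_k$ of $M$ and join each $x$ to each $x-d_i$ by an edge. Every coset of $M$ becomes a copy of the grid $\Z^k$, and $m$ changes along only finitely many edges. Thus $m$ is constant on all but finitely many cosets. On each of the remaining cosets it is constant outside a large cube, because the complement of a cube in $\Z^k$ is connected when $k\geq2$.
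\end{proof}

\section{The group $G_q$ and its representations}

Fix $q\in(0,1)$ and a simply connected compact semisimple Lie group $G$ of rank $\ell\geq2$. Let $T$ be a maximal torus, $\Lambda=\widehat T$ the weight lattice, $\alpha_1,\dots,\alpha_\ell$ the simple roots, and $W$ the Weyl group, with simple reflections $s_i$ and length function $|\cdot|$. We write $z^\mu\in C(T)$ for the character given by $\mu\in\Lambda$. Short roots have squared length $2$, so that $q_i=q^{(\alpha_i,\alpha_i)/2}\leq q$.

We use the conventions of \cite{NT3}. Let $\cA=\C[G_q]$ be the Hopf $*$-algebra of matrix coefficients of finite dimensional admissible $U_q\mathfrak g$-modules, and let $A=C(G_q)$ be its $C^*$-completion. All spectral triples below are over $\cA$, whose elements are required to preserve $\Dom D$. Let $\cA_{\nu\mu}$ be the span of the coefficients $(\,\cdot\,\xi,\zeta)$ with $\zeta$ of weight $\nu$ and $\xi$ of weight $\mu$. These are the spectral subspaces for left and right translation by $T$. One has $\Delta\cA_{\nu\mu}\subseteq\sum_{\eta}\cA_{\nu\eta}\otimes\cA_{\eta\mu}$, and the counit $\epsilon$ vanishes on $\cA_{\nu\mu}$ if $\nu\neq\mu$.

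Let $\psi_i$ be the representation of $A$ on $\ell^2(\N)$ obtained by restricting to the subgroup $SU_{q_i}(2)$ attached to $\alpha_i$ and letting its generators act by
\[
u_{11}e_n=\sqrt{1-q_i^{2n}}\,e_{n-1},\qquad u_{21}e_n=-q_i^ne_n,\qquad u_{22}=u_{11}^*,\qquad u_{12}=-q_iu_{21}^*.
\]
For $w\in W$ fix a reduced word $w=s_{i_1}\cdots s_{i_L}$, and let $\psi_w=(\psi_{i_1}\otimes\dots\otimes\psi_{i_L})\Delta^{(L-1)}$, acting on $H_w=\ell^2(\N^L)$. For $w=e$ this means $\psi_e=\epsilon$. Let $p_w$ be the projection onto $\C e_0\subseteq H_w$. The representation $\pi_w$ on $\cH_w=H_w\otimes L^2(T)$ is given by
\begin{equation}\label{piw}
\pi_w(a)=\psi_w(a)\otimes z^\mu,\qquad a\in\cA_{\nu\mu}.
\end{equation}
The standard basis of $\cH_w$ is $e_\gamma=e_n\otimes z^{-\lambda}$, where $\gamma=(n,\lambda)\in\Gamma=\N^L\times\Lambda$. For $G=SU(\ell+1)$ these are the representations of \cite{CP1}, up to conjugation by a diagonal unitary.

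We quote two facts that rest on Soibelman's work \cite{So}.

\begin{thm}[{\cite[Theorem 3.1 and Lemma 2.3]{NT3}}]\label{NT}
{\rm(a)} Put $J_{-1}=A$ and $J_k=\bigcap_{|v|=k}\ker\pi_v$. Then $0=J_{|w_0|}\subseteq\dots\subseteq J_0\subseteq J_{-1}$, and the $\pi_v$ with $|v|=k$ induce an isomorphism
\[
J_{k-1}/J_k\cong\bigoplus_{|v|=k}\K(H_v)\otimes C(T),
\]
where $\K$ denotes the compact operators.

{\rm(b)} Let $\mu$ be a regular dominant weight. Let $x_\mu\in\cA_{w_0\mu,\mu}$ be the coefficient of the irreducible module $V_\mu$ given by unit vectors of lowest and highest weight. Then $\psi_{w_0}(x_\mu)$ is a compact normal contraction, and up to scalars $e_0$ is its only eigenvector with eigenvalue of modulus~$1$.
\end{thm}

We also need the form of the operators $\pi_w(a)$. For $\gamma=(n,\lambda)\in\Z^L\times\Lambda$ define
\begin{equation}\label{coords}
\lambda_L=\lambda,\qquad y_k=\langle\lambda_k,\alpha_{i_k}^\vee\rangle-n_k,\qquad
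\lambda_{k-1}=\lambda_k-y_k\alpha_{i_k}=s_{i_k}\lambda_k+n_k\alpha_{i_k}.
\end{equation}
All of these are additive functions of $\gamma$, and $\lambda_k$ depends only on $\lambda,n_{k+1},\dots,n_L$. In particular
\begin{equation}\label{left}
\lambda_0=w\lambda+\beta(n),\qquad\text{where }\ \beta(n)=\sum_kn_k\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.
\end{equation}
The roots in this sum are positive, since the word is reduced. Borrowing a term from \cite{CP1}, we call the weighted shifts in the next lemma \emph{moves}.

\begin{lem}\label{moves}
For $a\in\cA_{\nu\mu}$, the operator $\pi_w(a)$ is a finite sum of operators
\[
Be_\gamma=c_1(n_1)\cdots c_L(n_L)\,e_{\gamma-\delta},
\]
where $\delta\in\Z^L\times\Lambda$ and the sequences $c_k$ have the following properties:
\begin{enumerate}
\item $\lambda_0(\delta)=\nu$ and $\lambda_L(\delta)=\mu$;
\item $c_k(n)=0$ for $n<n_k(\delta)$, and $c_k(n)=c_k(\infty)+O(q^n)$;
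\item $c_k(\infty)=0$ unless $y_k(\delta)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Delta^{(L-1)}(a)$ as a sum of terms $a_1\otimes\dots\otimes a_L$ with $a_k\in\cA_{\mu_{k-1}\mu_k}$, $\mu_0=\nu$ and $\mu_L=\mu$. The restriction of $a_k$ to $SU_{q_{i_k}}(2)$ vanishes unless $\mu_k-\mu_{k-1}=r_k\alpha_{i_k}$ for an integer $r_k$, so we keep only such terms. This restriction is a combination of monomials in the $u_{ij}$. In each of them, by comparison of weights, the number of factors $u_{11}$ minus the number of factors $u_{22}$ equals
\[
m_k=\tfrac12\langle\mu_{k-1}+\mu_k,\alpha_{i_k}^\vee\rangle=\langle\mu_k,\alpha_{i_k}^\vee\rangle-r_k.
\]
Hence $\psi_{i_k}(a_k)e_n=c_k(n)e_{n-m_k}$, with $c_k(n)=0$ for $n<m_k$. Checking on monomials gives $c_k(n)=\epsilon(a_k)+O(q^n)$, so $c_k(\infty)=\epsilon(a_k)$. Put $\delta=(m_1,\dots,m_L,\mu)$. By \eqref{coords} and descending induction, $\lambda_k(\delta)=\mu_k$ and $y_k(\delta)=r_k$. Finally, $\epsilon(a_k)=0$ if $r_k\neq0$.
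\end{proof}

By (1), the gradings of $\cH_w$ by $\lambda_0$ and by $\lambda$ implement the left and right actions of $T$. We call an operator \emph{right invariant} if it commutes with the right action, and \emph{bi-invariant} if it commutes with both. Every diagonal operator is bi-invariant.

\section{Characterization of the sign}

It is no harder to integrate over part of the torus. Let $S\subseteq T$ be a subtorus and $t\in T$. Let $\pi_{w,tS}$ be the representation on $H_w\otimes L^2(tS)$ obtained from \eqref{piw} by restricting $z^\mu$ to the coset $tS$. This space has a basis $e_{(n,\lambda)}$ with $\lambda\in\widehat S$, and we give $e_{(n,\lambda)}$ the degree
\[
(\beta(n),\lambda)\in X=\Lambda\times\widehat S.
\]
The homogeneous components are finite dimensional, and the component of degree $(0,\lambda)$ is $\C e_{(0,\lambda)}$. By Lemma~\ref{moves}(1) and \eqref{left}, an element of the closure of $\cA_{\nu\mu}$ lowers degrees by $(\nu-w\mu,\mu|_S)$. When $S=T$, an operator preserves degrees exactly when it is bi-invariant.

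\begin{lem}\label{vacuum}
Suppose $\dim S\geq2$. Let $P$ be a degree preserving projection of infinite rank that commutes with $\pi_{w,tS}(A)$ modulo compact operators. Then $Pe_{(0,\lambda)}=e_{(0,\lambda)}$ for all but finitely many $\lambda\in\widehat S$.
\end{lem}

\begin{proof}
Write $\pi=\pi_{w,tS}$, and let $\varphi(a)$ be the image of $P\pi(a)$ in the Calkin algebra. Then $\varphi$ is a nonzero $*$-homomorphism. Let $k\geq0$ be the least integer with $\varphi(J_k)=0$. By Theorem~\ref{NT}(a), $\varphi$ induces a nonzero map on one of the summands $\K(H_v)\otimes C(T)$ of $J_{k-1}/J_k$.

For $\mu\in\Lambda$, lift the element $p_v\otimes z^\mu$ of this summand to $b_\mu\in J_{k-1}$. By \eqref{left}, applied to $v$, the operator $p_v\otimes z^\mu$ lowers the left weight by $v\mu$ and the right weight by $\mu$. The isomorphism in Theorem~\ref{NT}(a) is $T\times T$-equivariant, so after averaging against a character we may assume that $b_\mu$ lies in the closure of $\cA_{v\mu,\mu}$. We may also assume $b_0=b_0^*$. The projection $p_v\otimes1$ generates the summand as an ideal. Hence $\varphi(b_0)$ is a nonzero projection, and each $\varphi(b_\mu)$ is a unitary in the corner that it defines.

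Let $E$ be the spectral projection of $P\pi(b_0)P$ for $[\frac12,\infty)$. It preserves degrees, satisfies $E\leq P$, and lifts $\varphi(b_0)$. So $E$ has infinite rank, and $E\pi(b_\mu)E$ is Fredholm on the range of $E$. This operator lowers degrees by
\[
d(\mu)=(v\mu-w\mu,\ \mu|_S).
\]
The lattice $M=d(\Lambda)$ projects onto $\widehat S$, so it has rank at least $2$. Lemma~\ref{count} now gives a function $\bar m$, which is nonzero because $E$ has infinite rank.

Suppose $v\neq w$. Choose $\mu$ with $v\mu\neq w\mu$. Replacing $\mu$ by $-\mu$ if necessary, we may assume that $v\mu-w\mu$ has a negative coefficient in the basis of simple roots. For any $x\in X$ and all large $j$, the first coordinate of $x+jd(\mu)$ then has a negative coefficient, so it is not of the form $\beta(n)$. Thus $m$ vanishes at infinitely many points of every coset of $M$. This forces $\bar m=0$, a contradiction.

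Therefore $v=w$, $\pi(b_0)=p_w\otimes1$ and $E=P(p_w\otimes1)$. The function $m$ is supported on $M=\{0\}\times\widehat S$ and takes only the values $0$ and $1$. Since $\bar m\neq0$, we get $m(0,\lambda)=1$ for all but finitely many $\lambda$.
\end{proof}

\begin{thm}\label{sign}
Let $w\in W$ and $\dim S\geq2$. A degree preserving projection that commutes with $\pi_{w,tS}(A)$ modulo compact operators has finite rank or finite corank. In particular, every bi-invariant Dirac operator on $\cH_w$ has trivial sign.
\end{thm}

\begin{proof}
The conclusion of Lemma~\ref{vacuum} cannot hold for both $P$ and $1-P$. For the last assertion take $S=T$, and recall that the positive spectral projection of a Dirac operator commutes with the algebra modulo compact operators.
\end{proof}

The case $G=SU(\ell+1)$, $S=T$, $D$ diagonal is the main theorem of \cite{CP1}. Theorem~\ref{sign} also covers the partially integrated representations in the closing remark of that paper, whenever at least two variables are integrated.

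\section{$K$-homology classes and multiplicity}

In this section and the next, $L=|w_0|$, and we drop the index from $H_{w_0}$, $\psi_{w_0}$ and $p_{w_0}$. Let $I=J_{L-1}\cong\K(H)\otimes C(T)$, and define
\[
\iota:C(T)\to I\subseteq A,\qquad \iota(b)=p\otimes b.
\]
Given a representation $\sigma$ of $A$ on $\cH$, put $P_0=\sigma\iota(1)$, and let $Z^\mu$ be the unitary $\sigma\iota(z^\mu)$ on $P_0\cH$. The subspace $\overline{\sigma(I)\cH}$ reduces $\sigma$, and matrix units in $\K(H)$ give an identification under which
\begin{equation}\label{top}
\overline{\sigma(I)\cH}=H\otimes P_0\cH,\qquad \sigma(a)=\psi(a)\otimes Z^\mu\quad(a\in\cA_{\nu\mu}).
\end{equation}

A spectral triple is \emph{right equivariant} if the right action of $T$ is implemented by a unitary representation that commutes with $D$, and with the grading in the even case. The $Z^\mu$ then permute the weight spaces of $P_0\cH$ simply transitively, so $P_0\cH=L^2(T)\otimes\cM$. Thus \eqref{top} consists of $\dim\cM$ copies of $\pi_{w_0}$. We call $\dim\cM$ the \emph{multiplicity} of the triple. On $\cH_w\otimes\C^N$ the multiplicity is $N$ if $w=w_0$, and is $0$ otherwise, since then $I\subseteq J_{|w|}$.

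Let $[T]\in K^\ell(C(T))$ be the class of the Dirac operator of the torus. It has infinite order.

\begin{prop}\label{classes}
Let $\mathcal C^j$ be the image of the forgetful map $KK^T_j(A,\C)\to K^j(A)$ for the right action. Then $\mathcal C^j=0$ if $j\not\equiv\ell\pmod2$, and $\iota^*$ maps $\mathcal C^\ell$ isomorphically onto $\Z[T]$.
\end{prop}

\begin{proof}
By equivariant Poincar\'e duality \cite{Ka}, $KK_j^T(C(T),\C)\cong K_T^{\ell-j}(T)$. This group is zero for $j\not\equiv\ell$, and is infinite cyclic, generated by the Dirac operator, for $j\equiv\ell$. The extensions in Theorem~\ref{NT}(a) have equivariant completely positive splittings, because $A$ is nuclear and $T$ is compact. Their six-term sequences show, by induction on $k$, that $KK_j^T(A/J_k,\C)=0$ for $j\not\equiv\ell$. Taking $k=L$ gives the first assertion. Taking $k=L-1$ shows that $KK^T_\ell(A,\C)\to KK^T_\ell(I,\C)$ is onto. As $C(T)\to I$ is a $KK^T$-equivalence, $\iota^*\mathcal C^\ell=\Z[T]$.

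It remains to see that $\mathcal C^\ell$ is cyclic. Yamashita \cite{Y} proved that $C(G_q)$ and $C(G)$ are $KK^{T\times T}$-equivalent for simple $G$, and the semisimple case follows by taking tensor products. With Poincar\'e duality for $G$, this gives isomorphisms of $R(T)$-modules
\[
KK_\ell^T(A,\C)\cong KK_\ell^T(C(G),\C)\cong K^0_T(G)=K^0(G/T).
\]
Since $G$ is simply connected, $R(T)\to K^0(G/T)$ is onto \cite{Pi}. So this module is generated by one element. The forgetful map turns the action of $R(T)$ into multiplication by the virtual dimension, and therefore its image is a cyclic group.
\end{proof}

Let $[G_q]\in\mathcal C^\ell$ be the class with $\iota^*[G_q]=[T]$. By the proof, it corresponds up to sign to the class of the Dirac operator of $G$. We call it the \emph{fundamental class}.

\begin{dfn}
Let $\Sigma$ be the unit sphere of $\Lambda\otimes\R$. A \textbf{symbol of size $N$} is a continuous map $f$ from $\Sigma$ to the self-adjoint unitaries on $\C^N$. When $\ell$ is even, its values are required to anticommute with a fixed grading $\varepsilon$ of $\C^N$, which forces $N$ to be even.
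\end{dfn}

For odd $\ell$, the positive eigenbundle of $f$ has a class in $\widetilde K^0(\Sigma)\cong\Z$. For even $\ell$, the off-diagonal block of $f$ has a class in $K^1(\Sigma)\cong\Z$. In both cases Clifford multiplication gives a generator, and we write $\deg f$ for the resulting integer. The Fourier multiplier $f(\lambda/|\lambda|)$ on $L^2(T)\otimes\C^N$ defines a Fredholm module over $C(T)$. Its class is additive and homotopy invariant in $f$, vanishes for constant $f$, and is $[T]$ for Clifford multiplication. So this class is $(\deg f)[T]$.

\begin{lem}\label{symbols}
A symbol of nonzero degree has size $N\geq2\lfloor\ell/2\rfloor$. Conversely, if $N\geq2\lfloor\ell/2\rfloor$, and $N$ is even when $\ell$ is, then there are smooth symbols of size $N$ of every degree.
\end{lem}

\begin{proof}
Put $k=\lfloor\ell/2\rfloor$. We use two standard facts about complex vector bundles on $S^{2k}$ \cite{Hu}. The $k$th Chern class is injective on $\widetilde K^0(S^{2k})$, so a stably nontrivial bundle has rank at least $k$. Also, in each rank $\geq k$ the isomorphism classes of bundles correspond bijectively to $\widetilde K^0(S^{2k})$.

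If $\ell=2k$, a symbol is a map $S^{2k-1}\to U(N/2)$, that is, the clutching function of a bundle of rank $N/2$ on $S^{2k}$. Both claims follow. If $\ell=2k+1$, a symbol is an orthogonal splitting $E_+\oplus E_-$ of the trivial bundle of rank $N$ on $S^{2k}$. If the degree is nonzero, both summands are stably nontrivial, so $N\geq2k$. Conversely, choose bundles of ranks $k$ and $N-k$ with reduced classes $d$ and $-d$. Their sum is trivial, which gives a symbol of degree $d$. Any symbol is homotopic to a smooth one.
\end{proof}

\begin{thm}\label{mult}
Let $(\cA,\cH,D)$ be a right equivariant spectral triple with nonzero class in $K^*(A)$. Then it has the parity of $\ell$, its class is a multiple of $[G_q]$, and its multiplicity $N$ is at least $2\lfloor\ell/2\rfloor$. If $\ell$ is even and $N$ is finite, then $N$ is even.
\end{thm}

\begin{proof}
Proposition~\ref{classes} gives the first two assertions and shows that $\iota^*[D]\neq0$. In particular $N\neq0$, and we may assume that $N$ is finite. The class $\iota^*[D]$ is represented by the compression of $D(1+D^2)^{-1/2}$ to $L^2(T)\otimes\cM$. This compression commutes with $T$, so it is a bounded self-adjoint Fourier multiplier $g:\Lambda\to M_N(\C)$, odd in the graded case. The conditions for a Fredholm module say that
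\[
g(\lambda)^2-1\to0,\qquad g(\lambda+\mu)-g(\lambda)\to0\qquad(\lambda\to\infty)
\]
for each $\mu$. Extend $g$ to $\Lambda\otimes\R$ by multilinear interpolation on the cubes of a basis of $\Lambda$. Then apply the odd function $\max(-1,\min(2x,1))$ to its values. This changes the multiplier by a compact operator. Now $g$ is continuous, its oscillation on balls of any fixed radius tends to $0$ at infinity, and there is $s_0>0$ with $g(x)^2=1$ for $|x|\geq s_0$.

For $s\in[s_0,\infty]$, let $\mathrm r_s$ be the radial retraction onto the ball of radius $s$, and put $g_s=g\circ\mathrm r_s$. For fixed $\lambda$, the matrix $g_s(\lambda)$ is continuous in $s$, and $g_s(\lambda)^2=1$ if $|\lambda|\geq s_0$. Moreover $g_s(\lambda+\mu)-g_s(\lambda)\to0$ uniformly in $s$. Indeed, when $s$ and $|\lambda|$ are both large this difference is small because $\mathrm r_s$ is $1$-Lipschitz. When $s$ stays bounded it tends to zero because $\mathrm r_s(\lambda+\mu)-\mathrm r_s(\lambda)\to0$ uniformly and $g$ is uniformly continuous on bounded sets.

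Thus $(g_s)$ is a Kasparov module over $(C(T),C[s_0,\infty])$. It is a homotopy from $g$ to a finite rank perturbation of the multiplier of the symbol $f(x)=g(s_0x)$. Hence $\iota^*[D]=(\deg f)[T]$, so $\deg f\neq0$, and Lemma~\ref{symbols} applies.
\end{proof}

\section{Growth of the eigenvalues}

Write $\cN_D(x)$ for the number of eigenvalues of $D$ in $[-x,x]$, counted with multiplicity. The \emph{dimension} of a triple is the infimum of those $s$ for which $(1+D^2)^{-s/2}$ has finite trace. In this section $(\cA,\cH,D)$ is a spectral triple with representation $\sigma$ and class $d[G_q]$, where $d\neq0$. No equivariance is assumed.

Let $\rho$ be the sum of the fundamental weights $\omega_i$. By Theorem~\ref{NT}(b) there is $\kappa>0$ with
\begin{equation}\label{gap}
1-\psi(x_\rho^*x_\rho)\geq\kappa(1-p).
\end{equation}
Since $\pi_{w_0}$ is faithful, $\iota(1)$ is the spectral projection of $x_\rho^*x_\rho$ at the isolated point $1$. The operators that preserve $\Dom D$ and have bounded commutator with $D$ form a $*$-algebra stable under holomorphic functional calculus, so $P_0$ belongs to this algebra. For regular dominant $\mu$, the operator $Z^\mu$ is a scalar multiple of $\sigma(x_\mu)P_0$, so it belongs to the algebra too. The weights $\rho$ and $\rho+\omega_i$ generate $\Lambda$. It follows that $D'=P_0DP_0$ is a Dirac operator on $P_0\cH$ for the trigonometric polynomials, with
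\[
\|[D',Z^\mu]\|\leq C|\mu|\quad(\mu\in\Lambda),\qquad [D']=\iota^*[D]=d[T].
\]

The first lemma uses the method of Vafa and Witten \cite{VW}, which was brought to spectral triples by Moscovici \cite{Mo}.

\begin{lem}\label{VW}
$\cN_{D'}(x)\geq cx^\ell$ for large $x$.
\end{lem}

\begin{proof}
Choose a smooth map $b:T\to M_n(\C)$ that pairs nontrivially with $[T]$, with values in the projections if $\ell$ is even and in the unitaries if $\ell$ is odd. Put $b_k(t)=b(t^k)$. The pairing with $[T]$ is the integral of the Chern character, and $t\mapsto t^k$ has degree $k^\ell$. So the pairing of $b_k$ with $D'$ has absolute value at least $k^\ell$. Regard $b_k$ and $D'$ as operators on $P_0\cH\otimes\C^n$. Expanding $b$ in a Fourier series gives $\|[D',b_k]\|\leq Ck$.

In the even case the pairing is bounded by the dimension of the kernel of $b_kD'b_k$ on the range of $b_k$. A vector $\xi$ in this kernel satisfies $D'\xi=(1-b_k)[D',b_k]\xi$, so $\|D'\xi\|\leq Ck\|\xi\|$. Hence the kernel has dimension at most $n\cN_{D'}(Ck)$. In the odd case the pairing is, up to sign, the spectral flow of $D'+s\,b_k^*[D',b_k]$ for $0\leq s\leq1$. Along this path each eigenvalue moves by at most $Ck$, so at most $n\cN_{D'}(Ck)$ of them reach $0$. In both cases $k^\ell\leq n\cN_{D'}(Ck)$.
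\end{proof}

To gain $L$ further dimensions, we show that about $j^L$ vectors of $H$ can be carried to $e_0$ in $j$ steps. Let $\xi_\rho\in V_\rho$ be a unit highest weight vector. Let $\zeta$ run through an orthonormal basis of weight vectors of $V_\rho$, and put $a_\zeta=(\,\cdot\,\xi_\rho,\zeta)$. These elements form a column of a unitary matrix, so $\sum_\zeta a_\zeta^*a_\zeta=1$. Define $he_n=\hgt(\beta(n))e_n$, where $\hgt$ is the sum of the coefficients in the basis of simple roots. For an operator $y$ that preserves the finite dimensional eigenspaces of $h$, put
\[
\Phi(y)=\sum_\zeta\psi(a_\zeta)^*\,y\,\psi(a_\zeta).
\]
This is again such an operator, and $\Phi$ is positive and unital.

\begin{lem}\label{drift}
$\kappa j\,\Phi^j(1-p)\leq h$ for all $j\geq1$.
\end{lem}

\begin{proof}
If $\zeta$ has weight $\nu$, then $\psi(a_\zeta)$ lowers $h$ by $h_\zeta=\hgt(\nu-w_0\rho)$. This number is at least $1$, except for the lowest weight vector, for which $h_\zeta=0$ and we may take $a_\zeta=x_\rho$. By \eqref{gap},
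\[
\Phi(h)=h-\sum_\zeta h_\zeta\,\psi(a_\zeta^*a_\zeta)\leq h-\bigl(1-\psi(x_\rho^*x_\rho)\bigr)\leq h-\kappa(1-p).
\]
Also $\Phi(p)\geq\psi(x_\rho)^*p\,\psi(x_\rho)=p$, so $\Phi^i(1-p)$ decreases with $i$. Therefore
\[
0\leq\Phi^j(h)\leq h-\kappa\sum_{i=0}^{j-1}\Phi^i(1-p)\leq h-\kappa j\,\Phi^j(1-p).\qedhere
\]
\end{proof}

\begin{thm}\label{dim}
If the class of a spectral triple $(\cA,\cH,D)$ is a nonzero multiple of $[G_q]$, then $\cN_D(x)\geq cx^{L+\ell}$ for large $x$. In particular its dimension is at least $L+\ell=(\dim G+\ell)/2$.
\end{thm}

\begin{proof}
The map $\xi\mapsto\sum_\zeta\zeta\otimes\sigma(a_\zeta)\xi$ is an isometry $\cH\to V_\rho\otimes\cH$. Its $j$th iterate is an isometry $\Theta_j:\cH\to V_\rho^{\otimes j}\otimes\cH$, and the Leibniz rule gives
\[
\|D\Theta_j^*-\Theta_j^*(1\otimes D)\|\leq Cj.
\]
Let $E_j\leq P_0$ be the spectral projection of $D'$ for $[-j,j]$. Then $\|DE_j\|\leq j+C$. So $Y_j=\Theta_j^*(1\otimes E_j)$ satisfies $\|DY_j\|\leq C_1j$ for a constant $C_1$. If $\Pi_j$ is the spectral projection of $D$ for $[-2C_1j,2C_1j]$, it follows that
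\begin{equation}\label{half}
\|Y_j^*(1-\Pi_j)\|\leq\tfrac12.
\end{equation}

Let $H^{(j)}\subseteq H$ be the spectral subspace of $h$ for $[0,\kappa j/2]$. Using \eqref{top}, put
\[
\mathcal W_j=H^{(j)}\otimes Z^{-j\rho}E_j\cH\subseteq\cH.
\]
We have $\dim H^{(j)}\geq cj^L$, so Lemma~\ref{VW} gives $\dim\mathcal W_j\geq cj^{L+\ell}$ for large $j$. For $\xi\in\mathcal W_j$, equation \eqref{top} and Lemma~\ref{drift} give
\[
\|Y_j^*\xi\|^2=\bigl\langle(\Phi^j(p)\otimes Z^{-j\rho}E_jZ^{j\rho})\xi,\xi\bigr\rangle\geq\tfrac12\|\xi\|^2.
\]
Comparison with \eqref{half} shows that $\Pi_j$ is injective on $\mathcal W_j$. Hence $\cN_D(2C_1j)\geq cj^{L+\ell}$.
\end{proof}

\section{A Dirac operator with prescribed symbol}

We now show that the bounds are attained. Let $w$ again be arbitrary, of length $L$. We first build a Dirac operator on the sum of $\pi_w$ and some auxiliary representations. The construction iterates the usual even Fredholm module over a Podle\'s sphere (cf.\ \cite{MNW}) along the reduced word. Its index sets are modelled on the twisted cubes of Grossberg and Karshon \cite{GK}.

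Restriction to the circle in $T$ given by $\alpha_i^\vee$ defines a representation $\theta_i$ of $A$ on $\ell^2(\Z)$:
\[
\theta_i(a)e_n=\epsilon(a)\,e_{n-\langle\mu,\alpha_i^\vee\rangle},\qquad a\in\cA_{\nu\mu}.
\]
For $F\subseteq\{1,\dots,L\}$, replace $\psi_{i_k}$ by $\theta_{i_k}$ in the definition of $\pi_w$, for each $k\in F$. By the proof of Lemma~\ref{moves}, this replaces each move $B$ by
\begin{equation}\label{BF}
B^Fe_\gamma=\prod_{k\notin F}c_k(n_k)\prod_{k\in F}c_k(\infty)\ e_{\gamma-\delta}.
\end{equation}
By Lemma~\ref{moves}(3), a nonzero $B^F$ preserves $y_k$ for every $k\in F$. We therefore get a representation $\sigma_F$ on $\cE_F=\ell^2(\Gamma_F)$, where
\[
\Gamma_F=\{\gamma\in\Z^L\times\Lambda:\ n_k\geq0\text{ for }k\notin F,\quad y_k<0\text{ for }k\in F\}.
\]
Note that $\sigma_\emptyset=\pi_w$. Let $\cE=\bigoplus_F\cE_F$, with basis $e_{\gamma,F}$ ($\gamma\in\Gamma_F$), and let $\eta$ be the operator $(-1)^{|F|}$. Let $R$ be multiplication by
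\[
r(\gamma)=1+|\lambda|+\sum_k|n_k|.
\]

Consider the Lipschitz functions $\phi_k(\gamma)=\max(0,\min(n_k,-y_k))$. If $\phi_k(\gamma)\neq0$, then $n_k>0$ and $y_k<0$. In that case $\gamma\in\Gamma_F$ if and only if $\gamma\in\Gamma_{F\triangle\{k\}}$. So we may define
\[
Qe_{\gamma,F}=\sum_k(-1)^{|\{j\in F:\,j<k\}|}\,\phi_k(\gamma)\,e_{\gamma,F\triangle\{k\}}.
\]
The $L$ summands of $Q$ are symmetric, and they anticommute with each other and with $\eta$. For a smooth symbol $f$ of size $N$, let $D_f$ be the closure of
\[
\eta\otimes|\lambda|f(\lambda/|\lambda|)+Q\otimes1
\]
on the finitely supported vectors of $\cE\otimes\C^N$. The first term is taken to be $0$ at $\lambda=0$. When $\ell$ is even, $D_f$ is odd for the grading $\eta\otimes\varepsilon$.

\begin{prop}\label{cube}
$D_f$ is a Dirac operator, and $1+|D_f|$ is multiplication by a function that lies between $cr$ and $Cr$. In particular $\Dom D_f=\Dom R$ and $\cN_{D_f}(x)\asymp x^{L+\ell}$.
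\end{prop}

\begin{proof}
The operator $D_f$ is a direct sum over $\gamma$ of finite Hermitian matrices, so it is self-adjoint. By anticommutation, $D_f^2=|\lambda|^2+\sum_k\phi_k^2$, which is at most $Cr^2$.

For the lower bound let $\gamma\in\Gamma_F$, and put $t_k=n_k+y_k=\langle\lambda_k,\alpha_{i_k}^\vee\rangle$. For each $k$ we have $n_k\geq0$ or $n_k>t_k$, so $n_k\geq-|t_k|$. Also $\phi_k\geq\min(n_k,n_k-t_k)\geq n_k-|t_k|$. Thus $|n_k|\leq\phi_k+|t_k|$. Since $t_k$ is linear in $\lambda,n_{k+1},\dots,n_L$, descending induction gives $r\leq C(1+|\lambda|+\sum_k\phi_k)$. Counting lattice points gives the growth of $\cN_{D_f}$, and the resolvent is compact.

It remains to bound the commutator with $\bigoplus_FB^F$ for each move $B$. For the first term of $D_f$ this holds because $|\lambda|f(\lambda/|\lambda|)$ is Lipschitz. For $Q$, let $k\notin F$ and $F'=F\cup\{k\}$. By \eqref{BF}, the component of the commutator from $\cE_F$ to $\cE_{F'}$ is a weighted shift whose weights are bounded multiples of
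\[
\phi_k(\gamma-\delta)c_k(n_k)-\phi_k(\gamma)c_k(\infty)
=\bigl(\phi_k(\gamma-\delta)-\phi_k(\gamma)\bigr)c_k(n_k)+\phi_k(\gamma)\bigl(c_k(n_k)-c_k(\infty)\bigr).
\]
The first summand is bounded since $\phi_k$ is Lipschitz. The second is $O(n_kq^{n_k})$. Hence the component from $\cE_F$ to $\cE_{F'}$ of the commutator of $Q$ with any $a\in\cA$ is bounded. Applying this to $a^*$ and taking adjoints bounds the component from $\cE_{F'}$ to $\cE_F$.
\end{proof}

\section{Optimal spectral triples}

The last step is to absorb the representations $\sigma_F$, $F\neq\emptyset$, into $\pi_w$. The idea is that of Voiculescu's theorem \cite{Vo}. We need the absorption to be equivariant and to have errors of order $R^{-1}$, so we carry it out explicitly.

\begin{dfn}
Let $V$ be a bounded operator between finite direct sums of the spaces $\cE_F$, carrying representations $\sigma$ and $\sigma'$. Call $V$ \textbf{tame} if it is right invariant, $V$ and $V^*$ map $\Dom R$ into $\Dom R$, and for each $a\in\cA$ both $\partial_aV=\sigma'(a)V-V\sigma(a)$ and its adjoint have range in $\Dom R$.
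\end{dfn}

We have $\partial_a(VV')=(\partial_aV)V'+V\partial_aV'$ and $\partial_a(V^*)=-(\partial_{a^*}V)^*$. So sums, products and adjoints of tame operators are tame.

\begin{lem}\label{double}
If $F\neq\emptyset$, there are tame isometries $S_0,S_1$ of $\cE_F$ that commute with $\sigma_F(A)$ and satisfy $S_0S_0^*+S_1S_1^*=1$.
\end{lem}

\begin{proof}
Fix $k\in F$. For $\lambda=0$, each $y_j$ equals $-n_j$ plus an integer combination of $n_{j+1},\dots,n_L$. So there is $\tau\in\Z^F\times\{0\}$ with $y_k(\tau)=1$ and $y_j(\tau)=0$ for the other $j\in F$. Put
\[
S_ie_\gamma=e_{\gamma+(y_k(\gamma)+i)\tau},\qquad i=0,1.
\]
This replaces $y_k$ by $2y_k+i$. Thus the two maps carry $\Gamma_F$ bijectively onto its subsets where $y_k$ is even and odd, respectively. They fix $\lambda$, and being injective affine maps they change $r$ by a bounded factor. A nonzero $B^F$ preserves $y_k$, and its weights do not depend on the $n_j$ with $j\in F$. Hence it commutes with $S_i$.
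\end{proof}

\begin{lem}\label{embed}
If $F\neq\emptyset$, there is a tame isometry $V:\cE_F\to\cH_w$ whose range is orthogonal to all the vectors $e_{(0,\lambda)}$.
\end{lem}

\begin{proof}
For $j\geq0$ and $x\geq1$, put $\chi_j(x)=\cos\bigl(\frac\pi2(\log_2x-j)\bigr)$ if $|\log_2x-j|\leq1$, and $\chi_j(x)=0$ otherwise. Then $\sum_j\chi_j^2=1$, and $\chi_j$ has Lipschitz constant $O(2^{-j})$. Let $u\in\Z^F\times\{0\}$ have $n_k(u)=1$ for all $k\in F$. Define
\[
Ve_\gamma=\sum_{j\geq0}\chi_j(r(\gamma))\,e_{\gamma+2^{j+3}u}.
\]
If $\chi_j(r(\gamma))\neq0$ and $k\in F$, then $|n_k|<2^{j+1}$, so
\begin{equation}\label{window}
6\cdot2^j<n_k+2^{j+3}<10\cdot2^j.
\end{equation}
These intervals lie in $(0,\infty)$ and are disjoint for different $j$. So different pairs $(\gamma,j)$ contribute different basis vectors of $\cH_w$, and none of these has $n=0$. Hence $V$ is a right invariant isometry with the stated range property. Its matrix has at most two nonzero entries in each row and column, and they join points with comparable values of $r$. Thus $V$ and $V^*$ map $\Dom R$ into $\Dom R$.

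Let $B$ be a move. Then $(BV-VB^F)e_\gamma$ is a sum over $j$ of multiples of $e_{\gamma'}$, where $\gamma'=\gamma-\delta+2^{j+3}u$. The coefficient is
\[
\prod_{k\notin F}c_k(n_k)\cdot\Bigl(\chi_j(r(\gamma))\prod_{k\in F}c_k(n_k+2^{j+3})-\chi_j(r(\gamma-\delta))\prod_{k\in F}c_k(\infty)\Bigr),
\]
where the first term in the bracket is read as $0$ if $\chi_j(r(\gamma))=0$. By Lemma~\ref{moves}(2), \eqref{window} and the Lipschitz bound on $\chi_j$, this coefficient is $O(q^{2^j})+O(2^{-j})=O(2^{-j})$. It vanishes unless $r(\gamma)$ or $r(\gamma-\delta)$ lies in $[2^{j-1},2^{j+1}]$. In that case $r(\gamma)\asymp2^j\asymp r(\gamma')$, with constants independent of $\gamma$ and $j$.

It follows that $BV-VB^F$ has a bounded number of nonzero entries in each row and column, and that each entry is both $O(1/r(\gamma))$ and $O(1/r(\gamma'))$. By Schur's test, $R(BV-VB^F)$ and $R(BV-VB^F)^*$ are bounded. Summing over moves shows that $V$ is tame.
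\end{proof}

\begin{prop}\label{absorb}
There is a tame unitary $U:\cE\to\cH_w$ with $Ue_{(0,\lambda),\emptyset}=e_{(0,\lambda)}$ for all $\lambda$. If $D$ is a right invariant Dirac operator on $\cE\otimes\C^N$ with domain $\Dom R$, then $(U\otimes1)D(U\otimes1)^*$ is a right invariant Dirac operator on $\cH_w\otimes\C^N$.
\end{prop}

\begin{proof}
For $F\neq\emptyset$, Lemmas~\ref{double} and~\ref{embed} give a tame unitary
\[
\cH_w\oplus\cE_F\to\cH_w,\qquad(\xi,\xi')\mapsto(1-VV^*)\xi+V(S_0V^*\xi+S_1\xi').
\]
It fixes each $e_{(0,\lambda)}$. Composing these unitaries over all nonempty $F$ gives $U$.

Write $\sigma=\bigoplus_F\sigma_F$ and suppress $\C^N$. For $a\in\cA$ we have $U^*\pi_w(a)U=\sigma(a)+Y$, where $Y=U^*\partial_aU$. Both $Y$ and $Y^*$ have range in $\Dom R=\Dom D$. By the closed graph theorem $DY$ and $DY^*$ are bounded, and hence so is $[D,Y]$. Therefore $U^*\pi_w(a)U$ preserves $\Dom D$ and has bounded commutator with $D$.
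\end{proof}

We can now determine exactly which multiples of $\pi_w$ carry a nontrivial equivariant triple.

\begin{thm}\label{main}
Let $G$ be a simply connected compact semisimple Lie group of rank $\ell\geq2$, and let $0<q<1$, $w\in W$ and $N\geq1$. There is a right equivariant spectral triple on $\cH_w\otimes\C^N$ with nonzero class in $K^*(C(G_q))$ if and only if
\[
w=w_0,\qquad N\geq2\lfloor\ell/2\rfloor,\qquad\text{and $N$ is even when $\ell$ is even.}
\]
When these conditions hold, the classes of right equivariant triples on this space are exactly the integer multiples of $[G_q]$. Each multiple is represented there by a right equivariant triple with
\[
\cN_D(x)\asymp x^{(\dim G+\ell)/2},
\]
and no spectral triple, on any Hilbert space, represents a nonzero multiple in smaller dimension.
\end{thm}

\begin{proof}
Theorem~\ref{mult} shows that the conditions are necessary and that only multiples of $[G_q]$ occur. The last assertion is Theorem~\ref{dim}.

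Suppose that the conditions hold, and let $d\in\Z$. By Lemma~\ref{symbols} there is a smooth symbol $f$ of size $N$ and degree $d$. Form $D_f$ for $w=w_0$. If $\ell$ is even, choose a unitary on $\C^N$ that anticommutes with $\varepsilon$, and conjugate $D_f$ by the operator which equals this unitary on the summands with $|F|$ odd and the identity on the others. That operator commutes with the representation, with $R$ and with $T$, and it turns the grading $\eta\otimes\varepsilon$ into $1\otimes\varepsilon$.

For either parity, now conjugate by $U\otimes1$. By Propositions~\ref{cube} and~\ref{absorb} we obtain a right invariant Dirac operator $D$ on $\cH_{w_0}\otimes\C^N$ with $\cN_D(x)\asymp x^{|w_0|+\ell}$. It is odd for $1\otimes\varepsilon$ when $\ell$ is even.

All the $\phi_k$ vanish when $n=0$. So $D_f$ acts on $e_{(0,\lambda),\emptyset}\otimes\C^N$ by the matrix $|\lambda|f(\lambda/|\lambda|)$, and both conjugations fix these vectors. Hence $D$ commutes with $P_0$, and on the range of $P_0$ it is the Fourier multiplier $|\lambda|f(\lambda/|\lambda|)$. This gives $\iota^*[D]=d[T]$, and Proposition~\ref{classes} yields $[D]=d[G_q]$.
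\end{proof}

\begin{rem}
Theorem~\ref{sign} fails if only right invariance is assumed. Take $w\neq e$, $N=1$ and $f=1$, ignoring gradings, which play no role in Propositions~\ref{cube} and~\ref{absorb}. On the infinite dimensional subspace $\lambda=0$ the operator $D_f$ equals $Q$, which anticommutes with $\eta$. So $UD_fU^*$ is a right invariant Dirac operator on $\cH_w$ with nontrivial sign. By Theorem~\ref{main} its class is nevertheless zero. The condition $\dim S\geq2$ cannot be dropped either, as the Hardy projection shows when $w=e$ and $S$ is a circle.
\end{rem}

\begin{rem}
For $w=w_0$ and $F\neq\emptyset$ one has $\sigma_F(I)=0$. Indeed, $V^*\pi_{w_0}(a)V-\sigma_F(a)$ is compact for all $a\in A$, and $\pi_{w_0}(\iota(1))V=0$. So $\sigma_F(\iota(1))$ is a projection of finite rank, and Lemma~\ref{double} forces the rank to be $0$. Hence $D_f$ itself has multiplicity $N$ and class $(\deg f)[G_q]$. It preserves both $\lambda$ and $\lambda_0$, so the bounds of Theorems~\ref{mult} and~\ref{dim} are also attained by $T\times T$-equivariant triples on $\cE\otimes\C^N$. The unitary $U$, however, is only right invariant. We have not decided whether the triples of Theorem~\ref{main} can always be chosen bi-invariant on $\cH_{w_0}\otimes\C^N$ itself.
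\end{rem}

\end{document}
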